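\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{informal}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Poisson Laws for Boundary Holes in Billiards:\\ a Proof by Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bunimovich and Su that the visits of a
hyperbolic billiard to a small hole around a typical boundary point are
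asymptotically Poisson. The proof couples two points of one unstable manifold.
It uses no Young towers, no mixing and no decay of correlations, and several of
the original hypotheses turn out to be unnecessary.
\end{abstract}

\tableofcontents

\section{Introduction}

A chaotic orbit is expected to visit a small set at times which, after
rescaling, look like a Poisson process. When the set is regarded as a hole, this
describes how orbits escape from an open system. The usual proofs have two
parts. Decay of correlations shows that visits far apart in time are almost
independent, and a separate argument shows that visits close in time are rare.

For billiards, the first part is usually supplied by Young towers
\cite{Young98,Young99}. Balls and other small sets in the phase space were
treated along these lines in \cite{PS10,FHN,PS16,PS20}. Bunimovich and Su
\cite{BS} considered a hole cut in the wall of the table. In the phase space
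this hole is a strip, which shrinks to a segment. They proved the following
result, with no condition on the speed of mixing (see Theorem~\ref{thm} for the
precise statement).

\begin{informal}
If a billiard has a suitable uniformly hyperbolic first return map, then for
almost every boundary point the rescaled times of collision with a small arc
around that point converge to a Poisson process.
\end{informal}

The purpose of this paper is to prove this theorem more simply. The new proof
differs from the original one in three ways.
\begin{enumerate}
\item It does not estimate correlations. Ergodicity is the only statistical
property used. Apart from basic facts about the billiard map, the tools are
conditional measures, the ergodic theorem and the Lebesgue differentiation
theorem. No lemma of \cite{BS} is used.
\item It needs no separate theory of short returns. One union bound shows both
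that short returns are rare and that the initial condition is forgotten.
\item It needs fewer hypotheses. The quasi-section condition, the growth lemmas,
the distortion and curvature bounds, the K-property and all conditions on stable
manifolds are dropped.
\end{enumerate}

Section~\ref{sec:def} contains the definitions, the main theorem, a comparison
with earlier work and an outline of the argument. Section~\ref{sec:crit} gives a
general criterion for the Poisson law. Section~\ref{sec:coupling} constructs the
coupling, Section~\ref{sec:short} proves the one estimate we need about it, and
Section~\ref{sec:end} completes the proof. Applications are discussed in
Section~\ref{sec:app}.

\section{Definitions, Main Result, and Idea of the Proof}\label{sec:def}

\subsection{Definitions, notation and main result}

The following notation is used throughout.
\begin{enumerate}
\item $|B|$ is the length of a set $B\subseteq\partial Q$, and $d$ is the
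distance along the boundary $\partial Q$ (infinite between different connected
components).
\item $d_\gamma$ is the distance along a curve $\gamma$ in the phase space.
\item $\|\cdot\|_1$ is the norm of $L^1(\mu)$, where $\mu$ is the invariant
measure defined below.
\end{enumerate}

\begin{definition}[Billiard maps]\label{def:billiard}
Let $Q$ be a billiard table in the plane or in a flat torus, bounded by finitely
many $C^3$ arcs of bounded curvature. Choose the unit of length so that
$|\partial Q|=1$. The phase space is $\M=\partial Q\times[-\pi/2,\pi/2]$, with
coordinates $(q,\phi)$ and metric $dq^2+d\phi^2$. The billiard map $f$ sends one
collision to the next. It is invertible mod $0$, it preserves the probability
measure
\[
d\mu=\tfrac12\cos\phi\,dq\,d\phi ,
\]
and each iterate $f^n$, $n\in\mathbb Z$, is a local $C^1$ diffeomorphism near
almost every point \cite[Chapter~2]{CM}.

Write $q_n(x)\in\partial Q$ for the position of $f^nx$. Under $\mu$, each $q_n$
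is uniformly distributed on $\partial Q$. Write $V(x)$ for the \emph{vertical}
line in $T_x\M$, spanned by $\partial/\partial\phi$.
\end{definition}

\begin{definition}[Induced systems and unstable manifolds]\label{def:induced}
Let $X\subseteq\M$ have positive measure, let $R$ be the first return time to
$X$, and let $g=f^R:X\to X$. As in \cite{BS}, the billiard is the first return
tower over $X$, that is,
\begin{equation}\label{tower}
\M=\bigsqcup_{j\ge0}f^j\{z\in X:R(z)>j\}\pmod 0 .
\end{equation}
The case $X=\M$ is allowed. Let $\mathbb S$ be the singularity set of $g$. The
\emph{unstable manifolds} are the connected components of
$X\setminus\bigcup_{i\ge0}g^i\mathbb S$. In the setting of \cite{BS}, which we
adopt, they are $C^1$ curves forming a measurable partition of $X$ mod $0$, and
$g^{-1}$ maps each of them smoothly into an unstable manifold. We denote by
$\gamma(z)$ the unstable manifold through $z$, and by $\mu_\gamma$ the
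conditional measure of $\mu$ on $\gamma$.
\end{definition}

\begin{definition}[Holes and dynamical point processes]\label{def:holes}
Let $q$ be a regular point of $\partial Q$. The hole is the part $J_r$ of
$\partial Q$ lying in the open disk $B_r(q)$. For small $r$ it is an arc
containing $q$, and $|J_r|\to0$ as $r\to0$. Nothing else about its shape will
matter. Put
\[
A_r=J_r\times[-\pi/2,\pi/2],\qquad a_r=\mu(A_r)=|J_r|,\qquad
\mu_r=\mu(\,\cdot\mid A_r).
\]
The process of visits is the random counting measure on $[0,\infty)$ given by
\[
\cN^{r,q}(x)=\sum_{i\ge0}\one_{A_r}(f^ix)\,\delta_{ia_r},
\]
where $x$ has law $\mu$.
\end{definition}

\begin{definition}[Poisson approximations]\label{def:poisson}
Let $\cP$ be the Poisson process of unit intensity on $[0,\infty)$. We write
$\cN^{r,q}\to_d\cP$ if, for every continuous compactly supported
$u:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{laplace}
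\lim_{r\to0}\int e^{-\cN^{r,q}(u)}\,d\mu
=\exp\Big(-\int_0^\infty\big(1-e^{-u(t)}\big)\,dt\Big).
\end{equation}
The right side is $\mathbb E\,e^{-\cP(u)}$. This convergence is equivalent to
the joint convergence in distribution of the numbers of points in any finite
family of bounded intervals \cite[Theorem~16.16]{Kal}.
\end{definition}

\begin{assumption}[Geometric assumptions]\label{ass}
There are constants $C\ge1$, $\beta\in(0,1)$ and $\alpha\in(0,1]$ for which the
following hold.
\begin{enumerate}
\item[(A1)] \emph{Ergodicity.} The map $g$ is ergodic with respect to $\mu|_X$.
\item[(A2)] \emph{Expansion.} $|Dg^nv|\ge C^{-1}\beta^{-n}|v|$ for $n\ge1$ and
$v$ tangent to an unstable manifold.
\item[(A3)] \emph{SRB property.} For almost every $\gamma$, the measure
$\mu_\gamma$ is absolutely continuous with respect to length on $\gamma$.
\item[(A4)] \emph{H\"older continuity.} $R$ is constant on each unstable
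manifold $\gamma$, and
\[
d_{f^j\gamma}(f^jz,f^jz')\le C\,d_\gamma(z,z')^\alpha
\qquad\text{for } z,z'\in\gamma,\ 0\le j<R|_\gamma .
\]
\item[(A5)] \emph{No conjugate points.} For every $n\ge1$ and almost every $x$,
we have $Df^nV(x)\ne V(f^nx)$. Equivalently, $\partial q_n/\partial\phi\neq0$
almost everywhere.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:full}
Theorem~1 of \cite{BS} assumes a Chernov--Markarian--Zhang (CMZ) structure,
which is a list of eight conditions, and the four items of
\cite[Assumption~1]{BS}. These hypotheses imply ours.
\begin{itemize}
\item (A1)--(A3) are contained in the first two CMZ conditions, since a K-system
is ergodic.
\item (A4) is contained in items 2 and 3 of \cite[Assumption~1]{BS}.
\item (A5) follows from item 4. By that item, over almost every boundary point
the vertical lines do not lie in the interior of a cone field $C^u$, whereas
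their images under $Df^n$, $n\ge1$, do. Such an image is therefore not vertical.
\end{itemize}
Thus the next theorem contains \cite[Theorem~1]{BS}.
\end{remark}

\begin{theorem}[Poisson limit laws]\label{thm}
Suppose that a billiard has an induced system as in
Definition~\ref{def:induced} which satisfies Assumption~\ref{ass}. Then for
Lebesgue almost every $q\in\partial Q$ we have $\cN^{r,q}\to_d\cP$ as $r\to0$.
\end{theorem}

\begin{corollary}[First hitting]
Let $\tau_{r,q}(x)=\inf\{n\ge1:f^nx\in A_r\}$. Under the same hypotheses, for
almost every $q$ and all $t>0$ we have $\mu(\tau_{r,q}>t/a_r)\to e^{-t}$ as
$r\to0$.
\end{corollary}

\begin{proof}
The event in question is $\{\cN^{r,q}(0,t]=0\}$.
\end{proof}

\subsection{Related work and comparison with our proof}

\begin{enumerate}
\item The proof in \cite{BS} replaces the hole by a section, truncates the tower
\eqref{tower}, and models the truncated system by a possibly non-mixing Young
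tower. It then estimates correlations and short returns there. None of these
steps occurs below. Two smaller ideas of \cite[Section~7]{BS} are kept:
aperiodicity follows from transversality and Fubini's theorem
(Lemma~\ref{lem:aper}), and the good centers $q$ are Lebesgue points
(Lemma~\ref{lem:diff}).

\item Under further hypotheses, Bunimovich and Su later obtained a rate of
convergence by means of maximal large deviations \cite{BS23}; see also the
survey \cite{BS25}. Our argument, like that of \cite{BS}, gives no rate.

\item The principle that the limit is Poisson when return statistics are close
to hitting statistics is due to Hirata, Saussol and Vaienti \cite{HSV}; see also
\cite{HLV,PS20}. Lemma~\ref{lem:crit} is a form of it. Lemma~\ref{lem:density},
on changing the initial density, is a case of a principle of Eagleson \cite{Eag}
and Zweim\"uller \cite{Z07}. We include the short proofs and claim no novelty
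for either lemma.

\item The work closest in method is Zweim\"uller's \cite{Z22}, and we owe to it
the idea of replacing mixing by ergodicity and compactness. He obtains Poisson
laws when $\mu_r$, pushed forward by a time $o(1/a_r)$ during which it does not
return, stays in a set of absolutely continuous measures that is compact in
total variation. This cannot happen for an invertible map, because the first
$o(1/a_r)$ images of $A_r$ cover a set of measure $o(1)$. We obtain compactness
by averaging along unstable manifolds instead.

\item Comparing two points of one invariant manifold goes back to Hopf
\cite{Hopf}, and coupling is a standard way to prove decay of correlations
\cite{Young99,CM}. What we believe to be new is the use of a single coupling,
made at time zero, to match all the visits of two orbits to a shrinking hole
(Section~\ref{sec:short}).

\item Sets shrinking to curves, and more general null sets, are also studied in
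\cite{Rou,CHN,Yang}. A direct proof of the Poisson law for interval maps was
recently given in \cite{KKP}. These papers use quantitative mixing.
\end{enumerate}

\subsection{An informal description of the proof}

\begin{enumerate}
\item It is enough to show that conditioning on $x\in A_r$ hardly changes the
law of the rescaled past visits of $x$ to $A_r$ (Lemma~\ref{lem:crit}).
\item Given $x\in A_r$, choose a random point $y$ on the unstable manifold of
$x$. Unstable manifolds cross the strip $A_r$ transversally, so $y$ is spread
out. Its density converges in $L^1$ as $r\to0$ (Lemma~\ref{lem:diff}).
\item By ergodicity, a fixed density gives the same statistics as $\mu$
(Lemma~\ref{lem:density}).
\item The backward orbits of $x$ and $y$ approach each other exponentially.
Apart from the first few steps, one of them can be in the hole without the other
only if both are very near its edge. As $y$ is spread out, these events have
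summable probabilities. So $x$ and $y$ very likely visit the hole at exactly the
same past times (Lemma~\ref{lem:match}).
\end{enumerate}

\section{Poisson limit laws: from hits to returns}\label{sec:crit}

First note that $f$ is ergodic. Indeed, an $f$-invariant set meets $X$ in a
$g$-invariant set, and by \eqref{tower} it is determined mod $0$ by this
intersection. So (A1) applies.

Fix a regular point $q$ and a function $u$ as in Definition~\ref{def:poisson},
supported in $[0,L]$. Put $h=1-e^{-u}$ and $h_i=h(ia_r)\in[0,1]$. For $k\ge0$
define
\[
G_k=\prod_{n=1}^{k}\big(1-h_{k-n}\,\one_{A_r}\circ f^{-n}\big),\qquad G_0=1 .
\]
Both $h_i$ and $G_k$ depend on $r$. The function $G_k$ takes values in $[0,1]$,
and $G_k(x)$ is determined by the set of $n\ge1$ with $f^{-n}x\in A_r$. The
definition gives
\begin{gather}
G_{k+1}\circ f=(1-h_k\one_{A_r})\,G_k, \label{rec}\\
G_k\circ f^k=\prod_{i=0}^{k-1}\big(1-h_i\one_{A_r}\circ f^i\big)
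=e^{-\cN^{r,q}(u)}\qquad\text{for } k>L/a_r. \label{final}
\end{gather}

\begin{lemma}[A criterion]\label{lem:crit}
The limit \eqref{laplace} holds provided that
\[
\varepsilon_r:=\sup_{k\ge0}\Big|\int G_k\,d\mu_r-\int G_k\,d\mu\Big|
\longrightarrow0\qquad(r\to0).
\]
\end{lemma}

\begin{proof}
Let $m_k=\int G_k\,d\mu$. Integrating \eqref{rec} gives
$m_{k+1}=m_k-a_rh_k\int G_k\,d\mu_r$, and so
\[
|m_{k+1}-(1-a_rh_k)m_k|\le a_rh_k\varepsilon_r .
\]
Since $m_0=1$ and $0\le1-a_rh_k\le1$, induction on $k$ and \eqref{final} give
\[
\Big|\int e^{-\cN^{r,q}(u)}\,d\mu-\prod_{i\ge0}(1-a_rh_i)\Big|
\le\varepsilon_r\sum_{i\ge0}a_rh_i .
\]
The Riemann sum $\sum_i a_rh_i$ tends to $\int h\,dt$, and its terms are at most
$a_r\to0$. Hence the product tends to $\exp(-\int h\,dt)$ and the right side
tends to $0$.
\end{proof}

\begin{lemma}[Change of density]\label{lem:density}
For every $\rho\in L^1(\mu)$,
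\[
\lim_{r\to0}\ \sup_{k\ge0}
\Big|\int G_k\,\rho\,d\mu-\int G_k\,d\mu\int\rho\,d\mu\Big|=0 .
\]
\end{lemma}

\begin{proof}
We first show that $G_k$ is almost invariant. By \eqref{rec},
$\|G_{k+1}\circ f-G_k\|_1\le a_r$. Comparing the products factor by factor gives
$\|G_{k+1}-G_k\|_1\le a_r+a_r\sum_{i\ge0}|h_{i+1}-h_i|$, and this sum has at
most $L/a_r+1$ nonzero terms. If $\omega$ is the modulus of continuity of $h$,
it follows that
\[
\theta_r:=\sup_k\|G_k\circ f-G_k\|_1\le2a_r+(L+a_r)\,\omega(a_r)
\longrightarrow0 .
\]
Since $0\le G_k\le1$, approximation in $L^1$ reduces the lemma to bounded
$\rho$. Now $\int G_k\rho\,d\mu=\int(G_k\circ f^i)(\rho\circ f^i)\,d\mu$ and
$\|G_k\circ f^i-G_k\|_1\le i\theta_r$. Averaging over $0\le i<M$, we get
\[
\Big|\int G_k\,\rho\,d\mu-\int G_k\,d\mu\int\rho\,d\mu\Big|
\le M\theta_r\|\rho\|_\infty
+\Big\|\frac1M\sum_{i=0}^{M-1}\rho\circ f^i-\int\rho\,d\mu\Big\|_1 .
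\]
Let $r\to0$, and then let $M\to\infty$ using the ergodic theorem.
\end{proof}

\section{Coupling along unstable manifolds}\label{sec:coupling}

All the geometry of the billiard is used in this section. We begin with two
consequences of (A5).

\begin{lemma}[Aperiodicity]\label{lem:aper}
For almost every $x$ we have $q_{-n}(x)\ne q_0(x)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
By invariance of $\mu$ it suffices to show that $q_n\neq q_0$ almost everywhere.
On a vertical segment $\{s\}\times[-\pi/2,\pi/2]$, the solutions of
$q_n(s,\phi)=s$ at which $\partial q_n/\partial\phi$ exists and is nonzero are
isolated, hence countable. Apply (A5) and Fubini's theorem.
\end{proof}

By \eqref{tower} and (A4), the sets $W=f^j\gamma$, where $\gamma$ is an unstable
manifold and $0\le j<R|_\gamma$, form a measurable partition of $\M$. Since $f$
is invertible and preserves $\mu$, its conditional measures are
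$\mu_W=f^j_*\mu_\gamma$. Denote by $W(y)$ the element containing $y$.

\begin{lemma}[Transversality]\label{lem:trans}
For almost every $W$, the law of $q_0$ under $\mu_W$ is absolutely continuous on
$\partial Q$.
\end{lemma}

\begin{proof}
For $x=f^jz$ with $z\in X$ and $0\le j<R(z)$, let
$E(x)=Df^j\,T_z\gamma(z)$. This line field is defined almost everywhere and is
measurable.\footnote{Indeed, $T_z\gamma(z)=\{v:Dg^{-n}v\to0\}$ for almost every
$z$. Tangent vectors are contracted by (A2). No second direction is contracted,
because invariance of $\mu$ gives $|\det Dg^{-n}(z)|\ge\cos\phi(z)>0$.} It is
$Df$-invariant, because $g^{-1}\gamma(gz)\subseteq\gamma(z)$.

Suppose that $B=\{x:E(x)=V(x)\}$ has positive measure. By Poincar\'e recurrence,
$\mu(B\cap f^{-n}B)>0$ for some $n\ge1$. Almost everywhere on this intersection,
\[
Df^nV(x)=Df^nE(x)=E(f^nx)=V(f^nx),
\]
which contradicts (A5). Hence $\mu(B)=0$.

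Thus, for almost every $W=f^j\gamma$ and $\mu_\gamma$-almost every $z$, the map
$q_j|_\gamma$ is $C^1$ near $z$ and has nonzero derivative at $z$. These points
$z$ are covered by countably many subarcs of $\gamma$, on each of which $q_j$ is
a diffeomorphism onto its image. By (A3), the measure
$(q_0)_*\mu_W=(q_j)_*\mu_\gamma$ is absolutely continuous.
\end{proof}

Now choose $y\in\M$ according to $\mu$, and then choose $x$ according to
$\mu_{W(y)}$. Denote the law of the pair $(x,y)$ by $\PP$.

\begin{lemma}[Coupling]\label{lem:coupling}
Under $\PP$ the following hold.
\begin{enumerate}
\item[(i)] The point $x$ has law $\mu$.
\item[(ii)] The pair $(q_0(x),y)$ has a density $p(s,y)$ with respect to
$ds\,d\mu(y)$ on $\partial Q\times\M$.
\item[(iii)] Almost surely, $d\big(q_{-n}(x),q_{-n}(y)\big)\le n^{-2}$ for all
sufficiently large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) is the defining property of conditional measures.

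For (ii), let $Z\subseteq\partial Q\times\M$ be null for $ds\,d\mu(y)$. For
almost every $y$, the slice $Z_y=\{s:(s,y)\in Z\}$ has zero length, so
$\mu_{W(y)}(q_0\in Z_y)=0$ by Lemma~\ref{lem:trans}. Integrating over $y$ gives
$\PP\big((q_0(x),y)\in Z\big)=0$. The Radon--Nikodym theorem now provides $p$.

For (iii), write $x=f^jz$ and $y=f^jz'$, with $z,z'$ on one unstable manifold
$\gamma$ and $0\le j<R|_\gamma$. Let $k_n=\#\{0\le i<n:f^{-i}y\in X\}$. For each
$k$, the points $g^{-k}z$ and $g^{-k}z'$ lie on a common unstable manifold, and
$R$ is constant on it. The two backward orbits therefore descend the tower
\eqref{tower} in step:
\[
f^{-n}x=f^{l}g^{-k_n}z,\qquad f^{-n}y=f^{l}g^{-k_n}z'
\]
with the same $l\in[0,R(g^{-k_n}z))$. By (A4) and (A2),
\[
d\big(q_{-n}(x),q_{-n}(y)\big)\le
C\big(C\beta^{k_n}d_\gamma(z,z')\big)^\alpha .
\]
By Birkhoff's theorem, $k_n/n\to\mu(X)>0$ almost surely. So the right side
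decays exponentially in $n$.
\end{proof}

\section{Short returns and the edge of the hole}\label{sec:short}

For each $N\ge1$, Lemmas~\ref{lem:aper} and~\ref{lem:coupling}(i) let us choose
$\eta_N>0$ so small that the event
\begin{equation}\label{near}
d\big(q_{-n}(x),q_0(x)\big)>\eta_N\qquad\text{for all }1\le n\le N
\end{equation}
has probability at least $1-1/N$. Let $\Omega_N$ be the event that \eqref{near}
holds and that
\begin{equation}\label{far}
d\big(q_{-n}(x),q_{-n}(y)\big)\le n^{-2}\qquad\text{for all }n>N .
\end{equation}
By Lemma~\ref{lem:coupling}(iii), $\PP(\Omega_N)\to1$. These events do not
depend on the hole.

Given a center $q$, put $\PP_r=\PP(\,\cdot\mid x\in A_r)$. Under $\PP_r$ the
point $x$ has law $\mu_r$, and by Lemma~\ref{lem:coupling}(ii) the point $y$ has
law $\rho_r\,d\mu$, where
\[
\rho_r(y)=\frac1{|J_r|}\int_{J_r}p(s,y)\,ds .
\]

\begin{lemma}[Good centers]\label{lem:diff}
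Almost every $q\in\partial Q$ has the following two properties.
\begin{enumerate}
\item[(a)] As $r\to0$, the densities $\rho_r$ converge in $L^1(\mu)$ to a
probability density $\rho$.
\item[(b)] For each $N$ the limit $e_N(q)=\lim_{r\to0}\PP_r(\Omega_N^c)$ exists,
and $\liminf_{N\to\infty}e_N(q)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Lebesgue differentiation theorem: if $F\in L^1(\partial Q)$, then for
almost every $q$ the average of $F$ over an arc $J\ni q$ tends to $F(q)$ as
$|J|\to0$.

For (a), apply it to the functions $s\mapsto\|p(s,\cdot)-w\|_1$, with $w$ in a
countable dense subset of $L^1(\mu)$. For almost every $q$, the function
$\rho=p(q,\cdot)$ lies in $L^1(\mu)$, and for all these $w$,
\[
\|\rho_r-\rho\|_1\le
\frac1{|J_r|}\int_{J_r}\|p(s,\cdot)-w\|_1\,ds+\|w-\rho\|_1
\longrightarrow2\|\rho-w\|_1 .
\]
The last quantity can be made arbitrarily small.

For (b), let $e_N(s)=\PP(\Omega_N^c\mid q_0(x)=s)$. Since $q_0(x)$ is uniformly
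distributed, $\PP_r(\Omega_N^c)$ is the average of $e_N$ over $J_r$. It tends to
$e_N(q)$ for almost every $q$. Moreover $\int e_N\,ds=\PP(\Omega_N^c)\to0$, so
$\liminf_Ne_N=0$ almost everywhere by Fatou's lemma.
\end{proof}

The next lemma is the main step. Let
\[
D_r=\big\{(x,y):\ \one_{A_r}(f^{-n}x)\ne\one_{A_r}(f^{-n}y)
\text{ for some }n\ge1\big\}.
\]

\begin{lemma}[Matching the visits]\label{lem:match}
If a regular point $q$ has properties \textup{(a)} and \textup{(b)}, then
$\PP_r(D_r)\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
Fix $N$, and let $r$ be so small that $a_r\le\min\{\eta_N,N^{-2}\}$. Suppose
that $x\in A_r$ and $(x,y)\in\Omega_N$, and that the two indicators differ at
time $-n$.

If $n\le N$, then $q_{-n}(x)\notin J_r$, by \eqref{near} and because
$q_0(x)\in J_r$. Hence $q_{-n}(y)\in J_r$.

If $n>N$, then exactly one of $q_{-n}(x)$ and $q_{-n}(y)$ lies in $J_r$. By
\eqref{far}, $q_{-n}(y)$ is then within $n^{-2}$ of the set $\partial J_r$ of
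the two endpoints of $J_r$.

In both cases $y$ belongs to
\[
Y=\bigcup_{n=1}^N\{q_{-n}\in J_r\}\ \cup\
\bigcup_{n>N}\big\{d(q_{-n},\partial J_r)\le n^{-2}\big\}.
\]
The $t$-neighborhood of two points of $\partial Q$ has length at most $C_Q\,t$,
where $C_Q$ depends only on the table. Since each $q_{-n}$ is uniformly
distributed under $\mu$,
\[
\mu(Y)\le Na_r+C_Q\sum_{n>N}n^{-2}\le\frac{1+C_Q}{N}.
\]
We have shown that
\[
\PP_r(D_r)\le\PP_r(\Omega_N^c)+\int_Y\rho_r\,d\mu
\le\PP_r(\Omega_N^c)+\|\rho_r-\rho\|_1+\int_Y\rho\,d\mu .
\]
By (a) and (b), for every $N$,
\[
\limsup_{r\to0}\PP_r(D_r)\le e_N(q)
+\sup\Big\{\int_{Y'}\rho\,d\mu:\ \mu(Y')\le\frac{1+C_Q}{N}\Big\}.
\]
Let $N\to\infty$ along a sequence on which $e_N(q)\to0$. The supremum also tends
to $0$, because $\rho$ is integrable.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{thm}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm}]
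Let $q$ be a regular point with the properties in Lemma~\ref{lem:diff}. Such
points form a set of full length, which does not depend on any test function.
Take $u$ as in Definition~\ref{def:poisson}, and define $G_k$ as in
Section~\ref{sec:crit}.

Outside $D_r$ we have $G_k(x)=G_k(y)$ for every $k$. Under $\PP_r$, the points
$x$ and $y$ have laws $\mu_r$ and $\rho_r\,d\mu$. Therefore
\[
\Big|\int G_k\,d\mu_r-\int G_k\,\rho_r\,d\mu\Big|\le\PP_r(D_r),
\]
and consequently
\[
\varepsilon_r\le\PP_r(D_r)+\|\rho_r-\rho\|_1
+\sup_k\Big|\int G_k\,\rho\,d\mu-\int G_k\,d\mu\Big| .
\]
The three terms tend to $0$ by Lemmas~\ref{lem:match}, \ref{lem:diff}(a)
and~\ref{lem:density}, respectively. Lemma~\ref{lem:crit} now gives
\eqref{laplace}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Dispersing, focusing and semi-dispersing billiards}

By Remark~\ref{rem:full}, Theorem~\ref{thm} applies to every table for which the
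hypotheses of \cite{BS} hold. In \cite[Section~9]{BS} they are checked for Sinai
billiards with finite or infinite horizon, diamond billiards, stadia and
squashes, a class of flower billiards, and rectangles with convex scatterers. We
do not repeat those computations. Two parts of them are no longer needed: the
verification that the hole is a quasi-section, and the H\"older estimates along
stable manifolds.

\subsection{Billiards without a given induced system}

The set $X$ served only to prove ergodicity and to produce the partition
$\{W\}$. The same proof therefore gives the following statement.

\begin{corollary}
Suppose that a billiard map is ergodic and satisfies \textup{(A5)}. Suppose also
that $\M$ has a measurable partition mod $0$ into $C^1$ curves $W$ such that
\begin{enumerate}
\item the conditional measures $\mu_W$ are absolutely continuous with respect to
length;
\item the tangent lines of the curves form a measurable $Df$-invariant field;
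\item for almost every $W$ and $\mu_W\otimes\mu_W$-almost every $(x,y)$, the
distance $d(q_{-n}(x),q_{-n}(y))$ decays exponentially in $n$.
\end{enumerate}
Then $\cN^{r,q}\to_d\cP$ for almost every $q\in\partial Q$.
\end{corollary}

\begin{proof}
The proof of Lemma~\ref{lem:trans} applies with $E(x)=T_xW(x)$, by conditions 1
and 2, and condition 3 gives Lemma~\ref{lem:coupling}(iii). The remaining
arguments do not refer to $X$.
\end{proof}

\end{document}
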